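\documentclass[11pt,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Positive loops of loose Legendrians without the $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Liu's theorem that every closed loose
Legendrian submanifold is the base point of a contractible positive loop of
Legendrian embeddings. The proof starts from the definition of a loose chart
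and uses no $h$-principle. It applies equally to stabilized Legendrian knots in
dimension three.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns positive Legendrian isotopies in a co-oriented contact
manifold $(M^{2n+1},\xi=\ker\alpha)$, which need not be compact.

The Legendrian submanifolds of $M$ are the submanifolds of dimension $n$ on
which $\alpha$ vanishes. An isotopy $k_t$ of Legendrian embeddings is
\textit{positive} when $\alpha(\partial_tk_t)>0$ everywhere. Eliashberg and
Polterovich \cite{EP} used positivity to compare contactomorphisms, and
Legendrian submanifolds can be compared in the same way. For a closed connected
Legendrian, one obtains a partial order on the universal cover of its isotopy
class exactly when the class has no contractible positive loop \cite{CN}.

\begin{quest}
Which closed Legendrian submanifolds lie in a contractible positive loop?
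\end{quest}

The most familiar ones do not.

\begin{thm}\label{rigid}
Let $Q$ be a closed connected manifold of dimension at least two.
\begin{itemize}
\item[(i).] No positive loop passes through the zero section of $J^1Q$
\cite{CFP}.
\item[(ii).] No contractible positive loop passes through a fiber of $ST^*Q$
\cite{CN}.
\end{itemize}
\end{thm}

A zigzag in the front changes the picture. Colin, Ferrand and Pushkar
\cite{CFP} made a positive loop in $J^1\mathbb{S}^1$ by sliding a zigzag around
the circle. In higher dimensions, zigzags lead to Murphy's loose Legendrians
\cite{Mu}, for which Liu answered the question. His theorem is the one we
prove.

\begin{thm}[Liu \cite{Liu}]\label{main}
Every closed loose Legendrian submanifold $L$ of a co-oriented contact manifold
of dimension at least $5$ is the base point of a contractible positive loop of
Legendrian embeddings.
\end{thm}

Liu rotates wrinkles at increasing speeds, resolves them, and corrects the
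formal isotopy class. Pancholi, P\'erez and Presas \cite{PPP} found a shorter
argument, which gives a contractible loop when $n\geq3$ and $T^*L\oplus\R$ has
four independent sections. The shortest complete proof known to us is due to
Dimitroglou Rizell and Sullivan \cite{DRS}. They show, by fragmentation and
displacement, that a closed non-Legendrian submanifold of dimension at most $n$
lies in a positive loop, and then they squash $L$ onto such a submanifold.
Hedicke and Shelukhin \cite{HS} note that, for closed $M$, a positive loop also
comes from Nakamura's energy bound \cite{Na}. Each of these arguments depends
on Murphy's $h$-principle, whose proof uses convex integration, holonomic
approximation and wrinkled embeddings.

The proof below uses no $h$-principle. From contact geometry it needs only
contact Hamiltonians and the Legendrian neighborhood and isotopy extension
theorems. It rests on two observations.
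\begin{itemize}
\item A loop $K_t$ based at $L$ only has to be positive at the points of
$K_t\cap L$. If we watch $L$ from a suitable frame moving with $K_t$ and
reverse time, we then see a loop that is positive everywhere.
\item A point above a zigzag can be brought below it by crossing the front
once, \emph{upwards} (Figure~\ref{fig}). This lets us trade the negative
crossings of $K_t$ with $L$ for positive ones.
\end{itemize}
The first is a variant of a known principle: the order between two Legendrians
can change only when they meet. See Chernov and Nemirovski \cite[\S1.2]{CN} and
Allais and Arlove \cite{AA}. The change of frame also appears in \cite{DRS},
for Hamiltonians that vanish on a submanifold. To our knowledge, the use made
of the second observation is new. To gain room we shrink the zigzag as in
\cite[Proposition~4.4]{Mu}, and we include that short computation.

Since the $h$-principle is absent, so is its restriction on the dimension.

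\begin{thm}\label{knots}
In a co-oriented contact $3$-manifold, every Legendrian knot that is a
stabilization, of either sign, is the base point of a contractible positive
loop.
\end{thm}

\textbf{Organisation of the paper:} Section~\ref{defs} contains the definitions
and the shrinking of a zigzag. Section~\ref{proof} proves both theorems for
connected $L$. Section~\ref{appl} deduces the case of several components and
records the consequence for orderings.

\section{Basic definitions}\label{defs}

Legendrian submanifolds of $M$ are closed, and contactomorphisms preserve the
co-orientation. We write $X^s$ for the flow of a vector field $X$. We use three
textbook facts, see \cite[\S\S2.3, 2.5, 2.6]{Ge}.
\begin{itemize}
\item[(F1)] The map $X\mapsto\alpha(X)$ is a bijection from contact vector
fields to functions, called their Hamiltonians. In particular, contact vector
fields can be cut off and extended, and they span every tangent space.
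\item[(F2)] Every isotopy of Legendrian embeddings of a closed manifold is
induced by a compactly supported contact isotopy.
\item[(F3)] A Legendrian $L$ has a neighborhood contactomorphic to a
neighborhood of the zero section in $J^1L$, with $L$ as the zero section.
\end{itemize}
By (F2), we may replace $L$ in Theorems \ref{main} and \ref{knots} by any
Legendrian isotopic to it.

\subsection{Positive isotopies}

A \textit{path} of Legendrians is a family $K_t$ of images of Legendrian
embeddings $k_t$, continuous and piecewise smooth in $t\in[0,1]$. Its
\textit{speed} at the point $k_t(p)$ is $\alpha(\partial_tk_t(p))$. The speed
does not depend on the parametrization of $K_t$, and contactomorphisms preserve
its sign. At a corner, conditions on the speed apply to both one-sided
derivatives. A \textit{loop} is a path with $K_0=K_1$. It is
\textit{contractible} if it is null-homotopic in the space of Legendrian
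submanifolds.

\begin{defn}(\textbf{$L$-positive path})
A path is \textbf{positive} if its speed is positive everywhere. Given a
Legendrian $L$, the path $K_t$ is \textbf{$L$-positive} if, for each $t$, its
speed is positive at the points of $K_t\cap L$.
\end{defn}

Thus positive paths are $L$-positive, and so are paths that avoid $L$.

\begin{rem}\label{open}
Among smooth paths, $L$-positivity is a $C^1$-open condition. Indeed, it says
that the map $(t,p)\mapsto\bigl(k_t(p),\alpha(\partial_tk_t(p))\bigr)$, whose
domain is compact, misses the closed set $L\times(-\infty,0]$.
\end{rem}

\subsection{Loose Legendrians}

On $\R^{2n+1}$ we use the form $\alpha_0=dz-y\cdot dx$. We write $x=(x_1,x')$,
$y=(y_1,y')$ and $e_1=(1,0,\dots,0)\in\R^n$.

Let $C=(-\frac12,\frac12)^3$ in the space of the $(x_1,y_1,z)$. A
\textit{zigzag} is a Legendrian line $Z\subset\R^3$ that agrees with the
$x_1$-axis outside a compact subset of $C$, and whose front, its projection to
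the $(x_1,z)$-plane, has exactly two cusps and no double point. We put
\[
\cZ=\{(x_1,y_1,z)\in Z,\ y'=0\},\qquad
W_\rho=\{(x_1,y_1,z)\in C,\ |x'|<\rho,\ |y'|<\rho\}.
\]

\begin{defn}\cite{Mu} (\textbf{Loose Legendrian})\label{loose}
Let $n\geq2$. A connected Legendrian $L$ is \textbf{loose} if, for some zigzag
and some $\rho>1$, there is a contact embedding $W_\rho\to M$ under which the
preimage of $L$ is $\cZ\cap W_\rho$. A disconnected Legendrian is loose if each
component is loose in the complement of the others.
\end{defn}

Asking the chart to preserve the co-orientation costs nothing, since we can
compose it with $(x,y,z)\mapsto(x,-y,-z)$. For $n=1$ the variables $x',y'$ are
absent, and a stabilized knot has such a chart by construction.

\begin{lem}[cf.\ {\cite[Proposition 4.4]{Mu}}]\label{large}
Suppose that $L$ has a chart as above, with $n\geq1$, and let
$\Omega\subset\R^{2n+1}$ be bounded and open. After a Legendrian isotopy of
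$L$, there is a contact embedding $\Omega\to M$ under which the preimage of $L$
is $\cZ\cap\Omega$.
\end{lem}

\begin{proof}
For a smooth function $m=m(x')$ with values in $(0,1]$, let $\cZ_m$ be given by
\[
x_1=m\bar x,\qquad y_1=m\bar y,\qquad z=m^2\bar z,\qquad
y'=\bigl(\bar z-\tfrac12\bar x\bar y\bigr)\nabla(m^2),
\]
where $(\bar x,\bar y,\bar z)\in Z$ and $x'\in\R^{n-1}$. It is embedded, and it
is Legendrian because $d\bar z=\bar y\,d\bar x$. Given $0<\delta<1$, choose $m$
with $m=\delta$ for $|x'|\leq\frac14$, with $m=1$ for $|x'|\geq1$, and with
$|\nabla(m^2)|\leq\frac32$. Then $|y'|\leq\frac58\cdot\frac32<1$ on $\cZ_m$.
Hence linear interpolation between $1$ and $m^2$ gives an isotopy from $\cZ$ to
$\cZ_m$ that is compactly supported in $W_\rho$.

Over $\{|x'|<\frac14\}$, the Legendrian $\cZ_m$ is the image of $\cZ$ under the
contactomorphism $(x,y,z)\mapsto(\delta x,\delta y,\delta^2z)$. For small
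$\delta$, this map sends $\Omega$ into $W_\rho\cap\{|x'|<\frac14\}$.
\end{proof}

\section{Contractible positive loops}\label{proof}

Let $L$ be a connected loose Legendrian or a stabilized knot, and let $Z$ be
the zigzag of its chart. We prove Theorems \ref{main} and \ref{knots} for $L$.

\begin{proof}
We build a contractible $L$-positive loop based at $L$, and then turn it into a
positive one.

\bigskip
\textbf{A. Construction of a contractible $L$-positive loop}
\smallskip

\emph{Step 1}. \textbf{We move a fiber around the zigzag.}
This step takes place in $\R^{2n+1}$. Let $o=-3e_1$ and $F=\{x=o,\ z=0\}$.

Orient the front of $Z$ from $x_1=-\infty$ to $x_1=+\infty$. It divides the
plane into two connected regions, one on its left and one on its right. Along
the two outer branches, the left region lies above the front. The middle branch
runs backwards, so there the left region lies \emph{below} the front. We can
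therefore leave the point $(-3,0)$ upwards into the left region, cross the
middle branch upwards into the right region, and return to $(-3,0)$ from below.
This gives a smooth path
\[
\gamma(s)=(-3+a(s),\,b(s)),\qquad s\in[0,1],\qquad \gamma(0)=\gamma(1)=(-3,0),
\]
with $\dot a=0$ and $\dot b>0$ whenever $\gamma(s)$ is on the front.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,>=stealth]
\draw[thick] (-5,0) -- (-2.5,0)
  .. controls (-1.5,0) and (-1.2,0.8) .. (0,0.8) -- (1,0.8)
  .. controls (0,0.8) and (0,-0.8) .. (-1,-0.8) -- (0,-0.8)
  .. controls (1.2,-0.8) and (1.5,0) .. (2.5,0) -- (4,0);
\draw[dashed] (-4,0) .. controls (-4,1) and (-2,1.4) .. (0,1.4)
  .. controls (1,1.4) and (1.6,1.2) .. (1.6,0.7)
  .. controls (1.6,0.2) and (0.8,-0.35) .. (0.35,-0.35)
  .. controls (0.1,-0.35) and (0,-0.2) .. (0,0)
  .. controls (0,0.2) and (-0.1,0.35) .. (-0.35,0.35)
  .. controls (-1,0.35) and (-1.8,-0.9) .. (-3,-0.9)
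  .. controls (-3.6,-0.9) and (-4,-0.5) .. (-4,0);
\draw[->,thick] (-4,-0.15) -- (-4,0.25);
\draw[->,thick] (0,-0.15) -- (0,0.25);
\node at (-3.3,1.25) {$\gamma$};
\end{tikzpicture}
\caption{A closed curve that crosses the front only upwards.}\label{fig}
\end{figure}

The flow of a Hamiltonian $H(y)$ is
\[
(x,y,z)\mapsto\bigl(x-s\nabla H,\ y,\ z+s(H-y\cdot\nabla H)\bigr).
\]
Take a compactly supported function $\chi(y)$ equal to $1$ on $\{|y|<1\}$, and
let $U$ and $V$ be the contact vector fields with Hamiltonians $-\chi(y)y_1$
and $\chi(y)$. Their flows preserve $y$, and on $\{|y|<1\}$ we have
$U=\partial_{x_1}$ and $V=\partial_z$. Put $g_s=U^{a(s)}\circ V^{b(s)}$.

Suppose that $p\in F$ and $g_s(p)\in\cZ$. Then $|y|<1$ at $p$, so $g_s(p)$
projects to $\gamma(s)$, which must lie on the front. Hence
\begin{equation}\label{model}
\alpha_0(\partial_sg_s(p))=\dot b(s)>0 .
\end{equation}
Only a compact part of $F$ moves, so we can cut off both Hamiltonians far away
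without changing $g_s|_F$. Now $U$ and $V$ are supported in a cube
$P=[-r,r]^{2n+1}$, and we take $r\geq4$. The loop $g_s$ is based at the
identity, and it contracts with support in $P$ when we scale $(a,b)$ to zero.

The set
\[
S=\{p\in P:\ g_s(p)\in\cZ\text{ and }\alpha_0(\partial_sg_s(p))\leq0
\text{ for some }s\}
\]
is compact, and it misses $F$ by \eqref{model}. So there is $0<\eta<1$ with
\begin{equation}\label{eta}
S\cap\{|x-o|<\eta,\ |z|<\eta\}=\emptyset .
\end{equation}
Finally, let $B=3P\cap\{x_1\geq-2\}$. All these objects depend only on $Z$.

\smallskip
\emph{Step 2}. \textbf{We find a loop that is at each time positive or
disjoint from $B$.}
The commuting contact vector fields $\partial_z$ and
$\partial_{y_1}+x_1\partial_z$ generate the maps
\[
T_{u,v}(x,y,z)=(x,\ y+ve_1,\ z+u+vx_1).
\]
The set $B$ is compact, and $y_1$ and $z$ are bounded on $\cZ$. So the
condition $T_{u,v}(B)\cap\cZ\neq\emptyset$ bounds first $v$ and then $u$.
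Choose $R>0$ such that $T_{u,v}(B)$ misses $\cZ$ whenever $|(u,v)|\geq R$, and
put
\[
E=\bigcup_{|(u,v)|\leq2R}T_{u,v}(3P).
\]
By Lemma~\ref{large}, we may from now on regard a neighborhood $\Omega$ of $E$
as an open subset of $M$, with $L\cap\Omega=\cZ\cap\Omega$.

By (F1), there are compactly supported contact vector fields $X$ and $Y$ on $M$
that equal $\partial_z$ and $\partial_{y_1}+x_1\partial_z$ near $E$, with
$\alpha(X)>0$ along $L$. Choose a smooth path $(u(t),v(t))$ in the disk of
radius $2R$ as follows. For $t\in[0,\frac13]$ it runs along the $u$-axis from
$0$ to $R$, with $\dot u>0$. For $t\in[\frac13,\frac23]$ it satisfies
$|(u,v)|\geq R$. For $t\in[\frac23,1]$ it runs along the $u$-axis from $-R$ to
$0$, again with $\dot u>0$. Set
\[
k_t=X^{u(t)}\circ Y^{v(t)}|_L,\qquad K_t=k_t(L).
\]
This loop is based at $L$, and it contracts when we scale $(u,v)$ to zero.
Moreover:
\begin{itemize}
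\item[(a)] it is positive for $t\in[0,\frac13]\cup[\frac23,1]$;
\item[(b)] $K_t\cap B=\emptyset$ for $t\in[\frac13,\frac23]$.
\end{itemize}
Indeed, in case (a) we have $\partial_tk_t(p)=\dot u\,DX^u(X(p))$. In case (b),
the set $(X^u\circ Y^v)^{-1}(B)=T_{-u,-v}(B)$ lies in $\Omega$ and misses
$\cZ$.

Both properties are $C^1$-open, so we may perturb the loop to make the map
$(t,p)\mapsto k_t(p)$ transverse to $L$ for $t\in(\frac14,\frac34)$.
Explicitly, take compactly supported contact vector fields $X_1,\dots,X_l$ that
span $TM$ along $\bigcup_tK_t$. Compose $k_t$ with
$X_1^{\theta(t)w_1}\circ\dots\circ X_l^{\theta(t)w_l}$, where
$\theta(0)=\theta(1)=0$ and $\theta=1$ on $[\frac14,\frac34]$. By Sard's
theorem, almost every small $w\in\R^l$ will do. Since $(n+1)+n=\dim M$,
transversality gives:
\begin{itemize}
\item[(c)] $K_t$ meets $L$ for only finitely many $t\in[\frac13,\frac23]$. At
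these times $K_t\cap L$ is finite, and $T_pK_t\cap T_pL=0$ at each of its
points.
\end{itemize}

\smallskip
\emph{Step 3}. \textbf{We make each crossing look like the fiber.}
Let $K=K_{t_0}$, where $t_0$ is one of the times in (c). We claim that there is
a smooth contractible loop $G_s$ of contactomorphisms of $M$, based at the
identity, such that $G_s(K)$ is $L$-positive.

The set $L\cap B$ is a closed cube in a coordinate chart of $L$, so
$L\setminus B$ is connected. Hence a compactly supported isotopy of
$L\setminus B$ moves the finite set $K\cap L$ into the disk
\[
D=\{|x-o|<\eta,\ y=0,\ z=0\}\subset L\setminus B .
\]
Extend this isotopy to $M$ by (F2), and multiply its Hamiltonian by a function
equal to $0$ near $B$ and to $1$ near the moving part of $L$. The Hamiltonian
vanishes on $L$, so this does not change the flow on $L$. We get a
contactomorphism $\phi$ that preserves $L$ and $B$. If $G_s$ works for
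$\phi(K)$, then $\phi^{-1}G_s\phi$ works for $K$. We may thus assume that
$K\cap L\subset D$.

For $0<\eps<1$, choose a function $\lambda(x_1)$ with values in $[\eps,1]$,
equal to $\eps$ for $x_1\leq-2$ and to $1$ for $x_1\geq-1$, with
$|\lambda'|\leq2$. The diffeomorphism
\[
\sigma_\eps(x,y,z)=(x,\ \lambda y+\lambda'ze_1,\ \lambda z)
\]
satisfies $\sigma_\eps^*\alpha_0=\lambda\alpha_0$, fixes $\cZ$ pointwise, and
maps $P$ into $3P$. Let us show that
\begin{equation}\label{miss}
K\cap\sigma_\eps(S)=\emptyset\qquad\text{for small }\eps .
\end{equation}
Otherwise there are $\eps_j\to0$ and points $(x^j,y^j,z^j)\in S$ whose images
under $\sigma_{\eps_j}$ lie in $K$. By (b), these images are in
$3P\setminus B$. So $x^j_1<-2$, and the images are
$(x^j,\eps_jy^j,\eps_jz^j)$. Along a subsequence they converge to a point $p$
of $K\cap L\subset D$, and therefore $|x^j-o|<\eta$ for large $j$.

Now $T_pK$ lies in $\xi_p=\{dz=0\}$ and meets $T_pL=\{dy=dz=0\}$ trivially. So
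$y$ is a coordinate system on $K$ centered at $p$. Since $dz=y\cdot dx$ on $K$,
we have $z=O(|y|^2)$ on $K$ near $p$. Thus $\eps_jz^j=O(\eps_j^2)$, and
$z^j\to0$. This contradicts \eqref{eta} and proves \eqref{miss}.

Fix such an $\eps$, write $\sigma=\sigma_\eps$, and put
$G_s=\sigma g_s\sigma^{-1}$. This loop and its contraction are supported in
$\sigma(P)\subset\Omega$, so they extend to $M$ by the identity. Suppose that
$p\in K$ and $G_s(p)\in L$. Then $p\in\sigma(P)$, since otherwise
$p=G_s(p)\in K\cap L\subset D\subset\sigma(P)$. By \eqref{miss}, the point
$q=\sigma^{-1}(p)$ lies in $P\setminus S$. As $g_s(q)\in\cZ$, the definition of
$S$ gives $\alpha_0(\partial_sg_s(q))>0$. So the speed at $G_s(p)$ is positive,
which proves the claim.

\smallskip
\emph{Step 4}. \textbf{We remove the negative crossings.}
For each time $t_0$ in (c), replace the part of the loop over
$[t_0-\tau,t_0+\tau]$ by the path
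\[
s\longmapsto G_s\bigl(K_{t_0+\tau(2s-1)}\bigr),\qquad s\in[0,1].
\]
It has the same endpoints and the same homotopy class, because $G_s$ is a
contractible loop based at the identity. As $\tau\to0$, it converges in $C^1$
to $G_s(K_{t_0})$. By Remark~\ref{open}, it is $L$-positive for small $\tau$.
We also take $\tau$ so small that the intervals are disjoint.

At all remaining times the loop is positive or disjoint from $L$, by (a) and
(c). We have obtained a contractible $L$-positive loop based at $L$, which we
call $K_t$ again.

\bigskip
\textbf{B. Positivity and contractibility}
\smallskip

By (F2), applied on each interval of smoothness, $K_t=\psi_t(L)$ for a
compactly supported contact isotopy $\psi_t$. Its Hamiltonian $H_t$ restricts
on $K_t$ to the speed. So, on each such interval, $L$-positivity says that the
compact sets
\[
\{(t,p):\ p\in L,\ H_t(p)\leq0\}\qquad\text{and}\qquad\{(t,p):\ p\in K_t\}
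\]
are disjoint. Add to $H$ a large multiple of a compactly supported non-negative
function that is positive on the first set and vanishes near the second. We
still have $\psi_t(L)=K_t$, and now $H_t>0$ on all of $L$.

Consider $\Lambda_t=\psi_t^{-1}(L)$. It is a loop based at $L$, since
$\psi_1(L)=L$. Differentiating $\psi_t(\psi_t^{-1}(p))=p$ gives
\[
(\psi_t^*\alpha)\bigl(\partial_t\psi_t^{-1}(p)\bigr)=-H_t(p)<0
\qquad\text{for }p\in L .
\]
As $\psi_t^*\alpha$ is a positive multiple of $\alpha$, the reversed loop
$\Lambda_{1-t}$ is positive.

To see that it is contractible, consider the Legendrians $\psi_s^{-1}(K_t)$ for
$0\leq t\leq s\leq1$. The side $t=0$ of this triangle is the loop $\Lambda_s$.
The side $t=s$ is constant. The side $s=1$ is the image under $\psi_1^{-1}$ of
the contractible loop $K_t$. Hence $\Lambda_s$ is contractible.

It remains to round the corners of the positive loop, including the one at the
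base point. By (F3), near a corner the loop consists of the $1$-jets of
functions $f_t$ with $\partial_tf_t\geq c>0$. Let $f^\eps$ be the mollification
of $f$ in $t$, and let $0\leq\beta(t)\leq1$ be a cut-off equal to $1$ near the
corner. The family $f+\beta(f^\eps-f)$ is smooth, and its $t$-derivative is at
least $c-|\dot\beta|\,|f^\eps-f|$, which is positive for small $\eps$. This
small change preserves contractibility. If it moves the base point, (F2)
provides a contactomorphism that carries the loop to one based at $L$.
\end{proof}

\begin{rem}
A smooth contraction is a family of Legendrians over a disk, and every fiber
bundle over a disk is trivial. So the loop can be parametrized as a loop of
embeddings $L\to M$, contractible among Legendrian embeddings.
\end{rem}

\section{Applications}\label{appl}

\subsection{Loose links}

The connected case implies Theorem~\ref{main} for any number of components.

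\begin{cor}
Let $L=L_1\sqcup\dots\sqcup L_k$, where each component is loose in the
complement of the others. Then $L$ is the base point of a contractible positive
loop.
\end{cor}

\begin{proof}
Apply Section~\ref{proof} to each $L_i$ in the complement of the other
components. We get positive loops $L_i(t)$, each contractible in that
complement. The set $O$ of points $(t_1,\dots,t_k)\in[0,1]^k$ for which the
$L_i(t_i)$ are pairwise disjoint is open. It contains the path $c(t)$ that
raises the coordinates from $0$ to $1$ one after another, and this path defines
a contractible loop based at $L$. For small $\eps>0$, the path
$(1-\eps)c(t)+\eps(t,\dots,t)$ is homotopic to $c$ in $O$ with fixed endpoints.
All its coordinates have positive derivative, so it defines a positive loop. We
round the corners as before.
\end{proof}

\subsection{Orderings}

A contractible positive loop lifts to a non-constant positive loop in the
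universal cover of the isotopy class. This gives the following.

\begin{cor}
Let $L$ be a loose Legendrian or a stabilized knot. Then non-negative isotopies
do not define a partial order on the universal cover of the Legendrian isotopy
class of $L$.
\end{cor}

Comparing Theorems \ref{rigid} and \ref{main}, one also recovers, without the
$h$-principle, the known fact that zero sections and fibers of dimension at
least two are not loose.

\end{document}
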